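\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{geometry,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bR}{\mathbf R}
\newcommand{\gH}{\mathfrak H}
\newcommand{\IH}{\mathscr H}
\newcommand{\G}{\mathscr G}
\newcommand{\rc}{\mathring{\mathtt c}}
\newcommand{\tv}{\mathtt v}
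\newcommand{\sm}{\setminus}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}

\title[A sharp invariance criterion]{A sharp invariance criterion for intersection (co)homologies and homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two CS-stratifications of a space, with arbitrary perversities. Neither is assumed to refine the other. We give a necessary and sufficient condition for them to have, on every open subset, the same intersection homology, tame intersection homology, blown-up intersection cohomology or intersection homotopy. The isomorphisms come from the identity map, through the finest common coarsening, which is shown to be a CS-set. It follows that each of these theories is carried by a unique coarsest stratification.
\end{abstract}

\maketitle

Let $\cS$ and $\cT$ be two stratifications of a space $X$, with perversities $\ov p$ and $\ov q$. This work settles the following question.

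\begin{center}\em
Exactly when do $(\cS,\ov p)$ and $(\cT,\ov q)$ give the same\\ intersection (co)homology on all the open subsets of $X$?
\end{center}

\smallskip

$\bullet$ {\bf Spaces.} Both stratifications make $X$ a CS-set of dimension $n\geq 2$. Strata of codimension one are allowed. No relation between $\cS$ and $\cT$ is assumed, and a common refinement need not exist \cite[Remark 3.24]{F3}.

$\bullet$ {\bf Perversities.} They take an arbitrary value of $\ov\Z=\Z\cup\{\pm\infty\}$ on each singular stratum. We put $\ov t(S)=\codim S-2$ and $D\ov p=\ov t-\ov p$. On regular strata, $\ov p$, $\ov t$ and $D\ov p$ are $0$.

$\bullet$ {\bf Theories.} We treat four basic theories: the intersection homology $H$, the tame intersection homology $\gH$, the blown-up intersection cohomology $\IH$ and Gajer's intersection homotopy $\pi$. Seven other (co)homologies are obtained from the first three by dualizing or by changing supports. Along a singular stratum $S$, a basic theory truncates the groups of the link above a \emph{level} $m(S)$. The level is $\ov p(S)$ for $\IH$ and $D\ov p(S)$ for the other three.

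\medskip

The known results for general perversities concern the case where $\cS$ refines $\cT$.
\begin{itemize}
\item[-] Saralegi-Aranguren \cite{Sar} proves the invariance of the ten (co)homologies when $\ov p$ is a $K$-perversity and $\ov q$ is its push-forward. This extends \cite{CST1}.
\item[-] Valette \cite{Va}, for PL-pseudomanifolds, and Friedman \cite{F2,F3}, for Deligne sheaves on CS-sets, use a weaker hypothesis: for $S\subset T$,
\begin{equation}\label{eq:V}
\ov q(T)\leq \ov p(S)\quad\text{and}\quad D\ov q(T)\leq D\ov p(S).
\end{equation}
Friedman \cite{F3} shows that \eqref{eq:V} is necessary when $T$ is regular. When $T$ is singular, he shows that it cannot be dropped in general, and observes that vanishing local groups can make it unnecessary.
\item[-] Saralegi-Aranguren and Tanr\'e \cite{ST2}, following \cite{CST4}, prove the invariance of $\pi$ for $K$-perversities $\ov p\leq\ov t$ when the regular part does not change. When it changes, they treat normal Thom--Mather spaces under a hypothesis on the links.
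\end{itemize}
For unrelated stratifications, the results of \cite{GM,Ki,F3} require perversities which depend only on the codimension.

\medskip

Here is our answer. Write $S\sqsubset T$ when $T$ contains a non-empty open subset of $S$. For a singular stratum $T$, consider the degrees in which its link has a non-zero group (reduced, in the case of $H$). Let $\alpha(T)$ be the last such degree which is $\leq m(T)$, and $\beta(T)$ the first one which is $>m(T)$. For regular strata, see Paragraph~\ref{sub:degrees}.

\smallskip

$-$ \emph{The criterion} (Theorem~\ref{thm:A}). For $H$, $\gH$ and $\IH$, the two theories agree if, and only if,
\[
\alpha(T)\;\leq\; m(S)\;\leq\;\beta(T)+\dim T-\dim S-1
\]
whenever $S$ is singular and $S\sqsubset T$, and likewise with $\cS$ and $\cT$ exchanged. For $\pi$, the criterion holds with two explicit corrections due to fundamental groups. There is also a rigidity statement: if the two theories merely vanish in the same degrees on each open subset, then they are naturally isomorphic.

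\smallskip

$-$ \emph{The classification} (Theorem~\ref{thm:B}). Among the stratifications which carry a given theory, there is a coarsest one. The others are its refinements satisfying the criterion.

\smallskip

$-$ \emph{A condition on the perversities alone} (Theorem~\ref{thm:C}). If \eqref{eq:V} holds for $S\sqsubset T$, and symmetrically, then the ten (co)homologies agree. No refinement is needed.

\smallskip

These statements contain the main theorems of \cite{Sar} and \cite{ST2} (Remark~\ref{rem:K}). In particular, the Thom--Mather and normality hypotheses of \cite{ST2} can be removed. Necessity is claimed for the four basic theories only. Coefficients are constant, and we do not consider the torsion-sensitive theories of \cite{F3}.

\medskip

The proof has a local part and a global part. The local part reads the cone formula on the pair formed by a neighborhood of a point and the punctured neighborhood. This pair does not refer to a stratum. The idea is the stalk and costalk argument of \cite{GM,F2}, which we carry out for chains and for simplicial sets. In the global part, we show that any family of CS-stratifications has a finest common coarsening which is a CS-set. We then prove that a failure of the criterion relative to this coarsening would propagate, from one stratification to another, to a dense subset of a stratum. This is excluded by looking at the open pieces of that stratum.

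\medskip

The open cone on $L$ is $\rc L=L\times[0,1[\,/\,L\times\{0\}$, its apex is $\tv$, and $\rc\emptyset=\{\tv\}$. We set $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. Adding an integer does not change $\pm\infty$.

\tableofcontents

\section{Intersection homologies, cohomologies and homotopy}

\begin{quote}
We fix the four basic theories and isolate the properties on which the proofs rely. The material of this section is essentially known.
\end{quote}

\subsection{CS-sets}
A \emph{CS-set} is a Hausdorff space filtered by closed subsets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_n=X$, with the following property. Each $x\in X_i\sm X_{i-1}$ has an open neighborhood $V\cong\R^i\times\rc L$, where $x=(0,\tv)$, the space $L$ is compact and filtered, $V\cap X_{i-1}=\emptyset$, and $V\cap X_{i+j+1}=\R^i\times\rc L_j$ for $j\geq-1$. The \emph{link} $L$ is empty exactly when $i=n$. We call $V$ a \emph{chart} at $x$.

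The \emph{strata} are the components of the sets $X_i\sm X_{i-1}$. They are \emph{regular} if $i=n$ and \emph{singular} otherwise. They form a locally finite family, the closure of a stratum is a union of strata, and the regular part is dense (cf.\ \cite[Section 2.3]{F1}). In particular, $n$ depends only on the space $X$. We always assume $n\geq2$. If $V$ is a chart at $x\in S$, every other stratum meeting $V$ has dimension $>\dim S$ and has $x$ in its closure. The \emph{shrinkings}
\[
V_\varepsilon=\{(u,[\ell,r])\in V \mid |u|<\varepsilon,\ r<\varepsilon\},\qquad 0<\varepsilon<1,
\]
are charts, and they form a neighborhood basis of $x$.

A \emph{stratification} of $X$ means the family of strata of a CS-set structure on $X$. We say that $\cS$ \emph{refines} $\cT$ if each stratum of $\cT$ is a union of strata of $\cS$; equality is allowed. A \emph{perverse structure} is a pair $\bS=(\cS,\ov p)$ made of a stratification and a perversity. We also write $\bT=(\cT,\ov q)$ and $\bR=(\cR,\ov r)$.

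\subsection{The four theories}
Let $G\neq0$ be an abelian group and $R\neq0$ a commutative ring. A simplex $\sigma\colon\Delta\to X$ is \emph{allowable} if, for each singular stratum $S$, the set $\sigma^{-1}(S)$ lies in a compact polyhedron of codimension $\geq D\ov p(S)+2$ in $\Delta$. It is \emph{full} if all its faces, $\sigma$ included, are allowable. It is \emph{filtered} if each $\sigma^{-1}(X_i)$ is empty or a front face of $\Delta$.

A perverse structure $\bS$ gives four functors $F=F_\bS$ on the open subsets $U\subset X$.
\begin{itemize}
\item[$(H)$] $F(U)=C_*^{\ov p}(U;G)$ consists of the chains $\xi$ such that $\xi$ and $\partial\xi$ are combinations of allowable filtered simplices \cite{CST1}.
\item[$(\gH)$] $F(U)=\mathfrak C_*^{\ov p}(U;G)$ is defined in the same way, after discarding from chains and boundaries the simplices contained in the singular part \cite{CST1}.
\item[$(\IH)$] $F(U)=\widetilde N^*_{\ov p}(U;R)$ is the blown-up complex of \cite{CST2}. For this theory, $X$ is assumed second countable, and all the arrows between values of $F$ must be reversed.
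\item[$(\pi)$] $F(U)=\G_{\ov p}(U)$ is the simplicial set of full simplices \cite{Ga,CST4}.
\end{itemize}
We fix one of these theories. Recall that the level of a singular stratum is $m(S)=\ov p(S)$ for $\IH$ and $m(S)=D\ov p(S)$ otherwise. Giving the levels amounts to giving the perversity. The level of a stratum always refers to the perverse structure to which it belongs.

An \emph{equivalence} is a quasi-isomorphism or a weak homotopy equivalence. For $U\neq\emptyset$, we denote by
\[
N(U)=N_\bS(U)\subset\{0,1,2,\dots\}
\]
the set of degrees $k$ for which $\widetilde H_k^{\ov p}(U)$, $\gH^{\ov p}_k(U)$, $\IH^k_{\ov p}(U)$ or $\pi_k\G_{\ov p}(U)$ is non-trivial. In the last case all the base points are considered, and $0\in N(U)$ means that $\G_{\ov p}(U)$ is disconnected.

For $U'\subset U$, the \emph{connectivity} $c(U,U')$ is the supremum of the integers $c$ such that $F(U')\to F(U)$ is bijective on homology or homotopy in degrees $<c$, and onto in degree $c$. For $\IH$, we ask the restriction to be injective in degree $c$.

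\begin{definition}
Let $S$ be a singular stratum of a stratification $\cS$ and let $m\in\ov\Z$. A functor $F=F_\bT$ is \emph{$m$-conical along $S$} if, for every $\cS$-chart $V$ at a point of $S$, it satisfies
\[
\sup N(V)\leq m\quad\text{and}\quad c(V,V\sm S)\geq m+1.
\]
\end{definition}

\subsection{Main properties}

\begin{proposition}\label{prop:P}
The four theories have the following properties.
\begin{enumerate}[\rm (P1)]
\item $F(U\cup U')$ is the homotopy push-out of $F(U)\leftarrow F(U\cap U')\to F(U')$.
\item An inclusion $U'\subset U$ induces an equivalence if it is a homotopy equivalence through homotopies which keep each point in its stratum.
\item $F_\bS$ is $m(S)$-conical along each singular stratum $S\in\cS$.
\item Let $\cS$ refine $\cT$. Suppose that $m(S)\geq m(T)$ whenever $S\subset T$ are singular. For $\gH$ and $\IH$, suppose also that $m(S)\geq0$ whenever a singular $S$ lies in a regular $T$. Then the identity of $X$ induces a natural map $F_\bS\to F_\bT$, which is the identity on the open subsets of the regular part of $\cS$.
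\end{enumerate}
\end{proposition}

\begin{proof}
For the complexes, (P1) is the Mayer--Vietoris theorem, (P2) follows from the invariance under product with $\R$, and (P3) is the cone formula. See \cite[Proposition 4.1, Corollary 3.14, Section 5]{CST1} and \cite[Theorems C, D, E]{CST2}; they are collected in \cite[1.5, 1.9]{Sar}. For $\IH$, (P4) is a case of \cite[Theorem A]{CST2}: a stratified map $f$ induces a cochain map $\widetilde N^*_{\ov q}\to\widetilde N^*_{\ov p}$ when $f^*\ov q\leq\ov p$.

We check (P4) in the other cases. An $\bS$-allowable simplex is $\bT$-allowable, since $\sigma^{-1}(T)$ is a finite union of sets $\sigma^{-1}(S)$. An $\cS$-filtered simplex is $\cT$-filtered, since each stratum it meets lies in the closure of the next one. For $\gH$, an allowable simplex meets the singular strata of $\cS$ which lie in regular strata of $\cT$ in codimension $\geq2$. So this simplex, or one of its codimension one faces, lies in the singular part of $\cS$ if and only if it lies in that of $\cT$. Thus the two differentials agree.

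It remains to prove (P1)--(P3) for $\pi$. We give the argument for arbitrary perversities; the method is that of \cite{Ga,CST4}. The definition gives $\G(M\times Y)=\Sing M\times\G(Y)$ for an unfiltered space $M$, hence (P2).

Say that a map $f\colon C\to X$, defined on a convex cell, is \emph{allowable inside $C$} if each $f^{-1}(S)\cap\mathring C$ lies in finitely many affine subspaces of codimension $\geq m(S)+2$ in the span of $C$. A simplex is full exactly when it is allowable inside each face. Let $f$ be allowable inside $C$, and let $\tau\colon\Delta\to C$ be affine with one vertex in $\mathring C$. By parametric transversality, for almost every position of this vertex, $\tau|_{\mathring\Delta}$ is transverse to these finitely many subspaces. Then $f\tau$ is allowable inside $\Delta$.

(P1) It suffices to show that $\G(U)\cup\G(U')\subset\G(U\cup U')$ is an equivalence. By simplicial approximation, a relative homotopy class is given by an ordered triangulation $K$ of a disc and a map $f\colon|K|\to U\cup U'$. This map is full on each simplex and sends each boundary simplex into $U$ or $U'$. The map $f\circ\mathrm{pr}$ is allowable inside each cell of $K\times[0,1]$. Subdivide this cell complex barycentrically, relative to $K\times\{0\}$, and repeat until each simplex of $|K|\times\{1\}$ is sent into $U$ or $U'$. Every simplex not in $K\times\{0\}$ has a vertex in the open cell which contains its interior. Move the new vertices slightly and generically, each one within its open cell. Then $f\circ\mathrm{pr}$ becomes full on all the simplices. This is a homotopy of pairs from $f$ to a map into $\G(U)\cup\G(U')$.

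(P3) A full simplex of dimension $\leq m(S)+1$ avoids $S$, so $c(V,V\sm S)\geq m(S)+1$. Let $k>m(S)$, $k\geq0$, and let $f\colon\partial\Delta^{k+1}\to V$ be full on the simplices of a subdivision $K$. Extend $f$ radially, sending the barycenter to $(0,\tv)$, by means of the homotheties $t\cdot(u,[\ell,r])=(tu,[\ell,tr])$. The extension is allowable inside $\Delta^{k+1}$, because the barycenter has codimension $k+1\geq m(S)+2$. It is therefore full on the cone over $K$ from a generic interior point. Hence $k\notin N(V)$.
\end{proof}

\subsection{Comparison tools}
The first tool is a form of the Mayer--Vietoris argument of \cite{Ki} and \cite[Section 5.1]{F1}.

\begin{lemma}\label{lem:comp}
Let $F_\bS\to F_\bT$ be a map given by {\rm(P4)}. Suppose that, for each singular $S\in\cS$, there is an $m\in\ov\Z$ such that both functors are $m$-conical along $S$. Then the map is an equivalence on every open subset.
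\end{lemma}

\begin{proof}
Let $\mathcal U$ be the family of open subsets on which the map is an equivalence. It contains the open subsets of the regular part of $\cS$. If $V$ is a chart at a point of a singular stratum $S$ and $V\sm S\in\mathcal U$, then $V\in\mathcal U$. Indeed, for both functors, the groups of $V$ are those of $V\sm S$ in degrees $\leq m$ and are trivial above. By (P1), if $U$, $U'$ and $U\cap U'$ belong to $\mathcal U$, then so does $U\cup U'$.

For $\IH$, the family $\mathcal U$ is also stable under disjoint unions. By \cite[Proposition 13.2]{CST2}, these four properties give the conclusion on any second countable CS-set.

For the other theories, $\mathcal U$ is stable under directed unions. So, if a subfamily of $\mathcal U$ is stable under pairwise intersections, every union of its members belongs to $\mathcal U$. Assume, by descending induction on $i$, that $\mathcal U$ contains the open subsets of $X\sm X_i$. Let $V=\R^i\times\rc L$ be a chart. Consider the open subsets of $V\sm X_i$, together with the products of an open box of $\R^i$ and a smaller cone. They belong to $\mathcal U$ and form a basis of $V$ stable under intersections. So $\mathcal U$ contains all the open subsets of $V$. Finally, the open sets contained in such a chart or in $X\sm X_i$ form a basis of $X\sm X_{i-1}$ stable under intersections. This ends the induction.
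\end{proof}

The seven \emph{derived theories} are those of \cite{Sar}. From $H$, with $G=R$ a Dedekind ring, come the dual cohomology $H^*_{\ov p}$, its compactly supported version $H^*_{\ov p,c}$ and the Borel--Moore homology $H_*^{BM,\ov p}$. From $\gH$ come the three tame analogues, and from $\IH$ comes $\IH^*_{\ov p,c}$. For the Borel--Moore homologies, $X$ is assumed second countable.

\begin{lemma}\label{lem:derived}
A map given by {\rm(P4)} which is an equivalence on every open subset induces isomorphisms on the corresponding derived theories.
\end{lemma}

\begin{proof}
It induces quasi-isomorphisms between the relative complexes $F(X,X\sm K)$, for $K$ compact. For $H$ and $\gH$, the absolute and relative chain modules embed in free modules, so they are projective. The quasi-isomorphisms are therefore homotopy equivalences, and they can be dualized. The three compactly supported cohomologies are the direct limits over $K$ of the relative ones; for $\IH$, this is \cite[Proposition 1.3]{Sar}. The Borel--Moore complex is $\varprojlim_jF(X,X\sm K_j)$, where $(K_j)$ is an exhaustion by compact subsets (see \cite{CST3,ST1}, and \cite[1.7]{Sar} for the non-tame case). The transition maps are onto, so the Milnor exact sequence gives the result.
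\end{proof}

\section{Stratifications and common coarsenings}

\begin{quote}
We construct the finest common coarsening of a family of stratifications. We then show how a property of strata propagates inside one of its strata.
\end{quote}

\subsection{The finest common coarsening}
Let $(\cS_\lambda)$ be a non-empty family of stratifications of $X$. Let $\approx$ be the equivalence relation generated by ``belonging to the same stratum of some $\cS_\lambda$''. We denote by $\cR=\bigvee_\lambda\cS_\lambda$ the set of its classes. A class $Z$ is connected and, for each $\lambda$, it is a union of strata of $\cS_\lambda$. Those of largest dimension are the \emph{source strata} of $Z$ in $\cS_\lambda$.

The next proof adapts the homogeneity argument used for the intrinsic stratification of King and Sullivan \cite{Ki}; see also \cite{HS} and \cite[Section 6]{F3}.

\begin{proposition}\label{prop:join}
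The partition $\cR$ is the stratification of a CS-set. If $S\in\cS_\lambda$ is a source stratum of $Z$, then $S$ is open in $Z$, and any $\cS_\lambda$-chart at a point of $S$ is an $\cR$-chart for a suitable filtration of its link.
\end{proposition}

\begin{proof}
Call a homeomorphism $g$ between open subsets of $X$ \emph{admissible} if $g(y)\approx y$ for every $y$. The translations of the factor $\R^i$ of a chart of any $\cS_\lambda$ are admissible. Strata are connected, and admissible germs can be composed and inverted. So, whenever $x\approx y$, an admissible germ sends $x$ to $y$.

Fix $\lambda$, and let $d(Z)$ be the dimension of the source strata of $Z$ in $\cS_\lambda$. Let $V=\R^d\times\rc L$, $d=d(Z)$, be a chart at a point of such a stratum $S$. The points of $V\sm S$ lie in strata of dimension $>d$, hence in classes $Z'$ with $d(Z')>d$. In particular, $V\cap Z=V\cap S$.

By homogeneity, every point of $Z$ has a neighborhood which meets only $Z$ and classes $Z'$ with $d(Z')>d(Z)$. Consequently, the union $Y_j$ of the classes with $d(Z)\leq j$ is closed, and the classes with $d(Z)=j$ are the components of $Y_j\sm Y_{j-1}$.

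For $r>0$, the class of $(u,[\ell,r])\in V$ depends only on $\ell$. So $V$ is a chart for the filtration $(Y_j)$, once $L$ is filtered by the closed subsets
$\{\ell\in L\mid(0,[\ell,1/2])\in Y_{d+j+1}\}$.
Admissible germs carry the small shrinkings of $V$ to charts at all the points of $Z$.
\end{proof}

If $\cS$ refines $\cT$, then $\cS\vee\cT=\cT$. So the statement about source strata applies to any refinement.

\subsection{Propagation}
Let $S$ and $T$ be strata of two stratifications. We write \emph{$S\sqsubset T$ at $x$} if $x\in S$ and $T$ contains a neighborhood of $x$ in $S$. We write $S\sqsubset T$ if this happens at some point. By invariance of domain, we then have $\dim S\leq\dim T$. If the dimensions are equal, $S$ and $T$ coincide near $x$.

\begin{lemma}\label{lem:prop}
Let $Z\in\cR$. For each $\lambda$, let $\cB_\lambda$ be a set of strata of $\cS_\lambda$ contained in $Z$. Suppose that
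\begin{enumerate}[\rm (a)]
\item if $S\in\cB_\lambda$, $T\in\cS_\mu$ and $S\sqsubset T$, then $T\in\cB_\mu$;
\item for some $\lambda$, some source stratum $S_0\in\cS_\lambda$ of $Z$ does not belong to $\cB_\lambda$.
\end{enumerate}
Then all the $\cB_\lambda$ are empty.
\end{lemma}

\begin{proof}
Let $K_\lambda$ be the closure of the union of the strata of $\cB_\lambda$. It is a union of strata of $\cS_\lambda$. Let $O$ be a non-empty open subset of some $S\in\cB_\lambda$. Among the strata of $\cS_\mu$ meeting $O$, choose $T$ of largest dimension. If $W$ is an $\cS_\mu$-chart at $x\in O\cap T$, then $O\cap W\subset T$. So $S\sqsubset T$, and $x\in K_\mu$ by (a). Since $O$ is arbitrary, $K_\lambda\subset K_\mu$.

Thus all the $K_\lambda$ are equal to one set, which is a union of $\approx$-classes. This set misses $S_0$, because $S_0$ is open in $Z$. So it misses $Z$.
\end{proof}

\section{Local calculations on CS-sets}

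\begin{quote}
We attach two numbers to each stratum and two numbers to each point. Those of a point can be recognized without knowing the stratification.
\end{quote}

\subsection{The degrees of a link}\label{sub:degrees}
We write $\bS\sim\bT$ if $N_\bS(U)=N_\bT(U)$ for every non-empty open subset $U$. We say that $\bS\sim\bT$ \emph{near $x$} if this holds for the open subsets of some neighborhood of $x$.

Let $V$ be an $\cS$-chart at $x\in S$. Radial homotopies and (P2) show that the inclusions
\begin{equation}\label{eq:shrink}
V_\varepsilon\subset V,\qquad V_\varepsilon\sm x\subset V\sm x,\qquad V_\varepsilon\sm S\subset V\sm S
\end{equation}
induce equivalences for $F_\bT$ whenever $\cS$ refines $\cT$.

\begin{lemma}\label{lem:charts}
Suppose that $\bS\sim\bT$ near $x\in S\cap T$. Let $V$ be an $\cS$-chart and $W$ a $\cT$-chart at $x$. Then $N_\bS(V)=N_\bT(W)$ and $N_\bS(V\sm x)=N_\bT(W\sm x)$. If $S$ and $T$ are singular and coincide near $x$, we also have $N_\bS(V\sm S)=N_\bT(W\sm T)$.
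\end{lemma}

\begin{proof}
By \eqref{eq:shrink}, we may take the charts small, with $W_\varepsilon\subset V\subset W$. Then the groups of $F_\bT(W)$ are retracts of those of $F_\bT(V)$. So $N_\bT(W)\subset N_\bT(V)=N_\bS(V)$. The reverse inclusion follows by symmetry. The same argument applies after removing $x$ or the stratum.
\end{proof}

Let $T\in\cT$ be singular, with a chart $W$ and link $L$. We put $N(T)=N_\bT(W\sm T)$. Since $W\sm T$ is the product of $L$ with a Euclidean space, these are the degrees in which $L$ has non-trivial groups. This set does not depend on the chart, by Lemma~\ref{lem:charts} and the connectedness of $T$. We define
\[
\alpha(T)=\sup\{k\in N(T)\mid k\leq m(T)\},\qquad \beta(T)=\inf\{k\in N(T)\mid k>m(T)\}.
\]
We also put $\beta'(T)=\beta(T)$, except for the theory $\pi$ when $m(T)\leq0$. In that case,
\[
\beta'(T)=\inf\{k>m(T)\mid \widetilde H_k(\G_{\ov q}(L);\Z)\neq0\},
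\]
which is independent of the chart by the same retraction argument. For a regular stratum $T$, we set
\[
\beta(T)=\beta'(T)=-1,\qquad
\alpha(T)=\begin{cases}0&\text{for $\gH$ and $\IH$,}\\-\infty&\text{for $H$ and $\pi$.}\end{cases}
\]

We need a homological version $c'$ of the connectivity. For the complexes, $c'=c$. For $\pi$, the number $c'(U,U')$ is the infimum of the $k$ such that some homotopy fiber $\Phi$ of $F(U')\to F(U)$ has $\widetilde H_k(\Phi;\Z)\neq0$. Here $\widetilde H_{-1}(\emptyset)=\Z$. A free perfect group is trivial, so the Hurewicz theorem gives:
\begin{equation}\label{eq:cc}
c\leq c',\ \text{with equality if the connected fibers have free fundamental groups.}
\end{equation}

For any stratum $T$ and any chart $W$ at a point of $T$, we have
\begin{equation}\label{eq:ab}
\sup N(W)=\alpha(T),\qquad c(W,W\sm T)=\beta(T),\qquad c'(W,W\sm T)=\beta'(T).
\end{equation}
This is clear if $T$ is regular, since $W\sm T=\emptyset$. If $T$ is singular, (P3) gives $N(W)=\{k\in N(T)\mid k\leq m(T)\}$ and the first two equalities. For the third one, in the theory $\pi$, the fibers are simply connected if $m(T)\geq1$. They are the components of $\G_{\ov q}(L)$ if $m(T)=0$, and $\G_{\ov q}(L)$ itself if $m(T)<0$. Notice that $\beta'(T)\geq\beta(T)$.

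\subsection{Removing a point or a stratum}
In the next two proofs, for $\pi$, we use the following form of Mather's cube theorem \cite{Ma}: taking homotopy fibers over a fixed base preserves homotopy push-outs.

\begin{lemma}\label{lem:susp}
Let $\cS$ refine $\cT$, and let $V$ be an $\cS$-chart at $x\in S$. For the functor $F_\bT$, we have
\[
c'(V,V\sm x)=c'(V,V\sm S)+\dim S.
\]
If $\dim S\geq1$, we also have $c(V,V\sm x)=c'(V,V\sm x)$.
\end{lemma}

\begin{proof}
Write $V=\R^s\times\rc L$ and $A_j=\R^j\times\{0\}\times\{\tv\}$, so that $A_0=\{x\}$ and $A_s=S\cap V$. For $1\leq j\leq s$, let $U_+$ and $U_-$ be the complements in $V$ of the half-spaces $\{u_j\leq0\}$ and $\{u_j\geq0\}$ of $A_j$. Then
\[
U_+\cup U_-=V\sm A_{j-1},\qquad U_+\cap U_-=V\sm A_j.
\]
The linear homotopy from $u_j$ to $\max(u_j,1)$ preserves the strata and $U_+$, and it pushes $V$ into $U_+$. So $F(U_+)\to F(V)$ is an equivalence, and likewise for $U_-$.

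By (P1), the relative groups of $(V,V\sm A_{j-1})$ are those of $(V,V\sm A_j)$, one degree higher. For $\pi$, the homotopy fibers of the first pair are the unreduced suspensions of those of the second. This gives the first formula. A connected suspension has a free fundamental group, so \eqref{eq:cc} gives the second one.
\end{proof}

The following lemma needs no tameness hypothesis on the subset $A$.

\begin{lemma}\label{lem:free}
Let $W=\R^t\times\rc L$ be a chart at a point of a singular stratum $T$, and let $A$ be a proper closed subset of $W\cap T$. The homotopy fibers of $\G_{\ov q}(W\sm A)\to\G_{\ov q}(W)$ are connected and have free fundamental groups. The same is true for the space $W\sm A$.
\end{lemma}

\begin{proof}
Put $\Lambda=(W\cap T)\sm A\subset\R^t$. The set $W\sm A$ is covered by $\Lambda\times\rc L$ and $W\sm T$, whose intersection is $\Lambda\times(\rc L\sm\tv)$. Let $\Phi$ be a homotopy fiber of $\G(W\sm T)\to\G(W)$. It is non-empty by (P3). Over the same point, the fibers of these three open sets are $\Lambda$, $\Phi$ and $\Lambda\times\Phi$, and the maps between them are the projections. By (P1), the fiber of $\G(W\sm A)$ is the join $\Lambda*\Phi\simeq\Sigma(\Lambda\wedge\Phi)$. It is connected, with a free fundamental group. For the last assertion, take all the levels equal to $-\infty$, so that $\G=\Sing$.
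\end{proof}

\subsection{The numbers attached to a point}
For a $\cT$-chart $W$ at $x\in T$, and for the functor $F_\bT$, we put
\[
\alpha_\bT(x)=\sup N(W),\qquad \gamma_\bT(x)=c(W,W\sm x).
\]
By \eqref{eq:ab} and Lemma~\ref{lem:susp},
\begin{equation}\label{eq:gamma}
\alpha_\bT(x)=\alpha(T),\qquad
\gamma_\bT(x)=\begin{cases}\beta(T)&\text{if }\dim T=0,\\ \beta'(T)+\dim T&\text{if }\dim T\geq1.\end{cases}
\end{equation}

\begin{lemma}\label{lem:point}
If $\bS\sim\bT$ near $x$, then $\alpha_\bS(x)=\alpha_\bT(x)$ and $\gamma_\bS(x)=\gamma_\bT(x)$.
\end{lemma}

\begin{proof}
By \eqref{eq:gamma}, either $\gamma_\bT(x)>\alpha_\bT(x)$ or both numbers are $\infty$. At a regular point, this uses $n\geq2$. The groups of $W$ are trivial above $\alpha_\bT(x)$, so
\[
\gamma_\bT(x)=\inf\{k\in N_\bT(W\sm x)\mid k>\alpha_\bT(x)\}.
\]
The same formula holds for $\bS$, and Lemma~\ref{lem:charts} applies.
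\end{proof}

\section{Change of stratification for CS-sets}

\begin{quote}
We state the compatibility condition and prove that it is necessary. We prove that it is sufficient, first for a refinement and then for any family of stratifications. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} follow.
\end{quote}

\subsection{Compatible strata}

\begin{definition}\label{def:C}
Let $S$ be a singular stratum of $\bS$ and $T$ a stratum of $\bT$, with $S\sqsubset T$. Put $b=\dim T-\dim S$. The pair $(S,T)$ is \emph{compatible} if it satisfies the following conditions.
\begin{enumerate}[(C1)]
\item $\alpha(T)\leq m(S)\leq\beta(T)-1$ if $b=0$, and $\alpha(T)\leq m(S)\leq\beta'(T)+b-1$ if $b\geq1$.
\item For the theory $\pi$ only: if $T$ is regular and $m(S)\geq1$, then the links of $S$ are simply connected topological spaces.
\end{enumerate}
The structures $\bS$ and $\bT$ are \emph{compatible} if all these pairs are compatible, as well as those obtained by exchanging $\bS$ and $\bT$.
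\end{definition}

\begin{remark}\label{rem:C}
We shall use four readings of (C1).
\begin{enumerate}[(a)]
\item If $T$ is regular, it means $0\leq\ov p(S)\leq\ov t(S)$ for $\gH$ and $\IH$, and $0\leq\ov p(S)$ for $H$ and $\pi$.
\item If $T$ is singular, it holds when $m(T)\leq m(S)\leq m(T)+b$. With (a), this shows that \eqref{eq:V} always implies (C1).
\item If $b=0$, it means that $\{k\in N(T)\mid k\leq m(S)\}=\{k\in N(T)\mid k\leq m(T)\}$.
\item For $x\in S\cap T$, formula \eqref{eq:gamma} shows that (C1) implies
\begin{equation}\label{eq:star}
\alpha_\bT(x)\leq m(S)\leq\gamma_\bT(x)-\dim S-1.
\end{equation}
If $b\geq1$, the two conditions are equivalent.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:nec}
If $\bS\sim\bT$, then $\bS$ and $\bT$ are compatible.
\end{lemma}

\begin{proof}
Let $S$ be singular, with $S\sqsubset T$ at $x$. Let $V$ and $W$ be charts of $\cS$ and $\cT$ at $x$. If $b=0$, Lemma~\ref{lem:charts} gives $N(S)=N(T)$ and $N_\bS(V)=N_\bT(W)$. This is the equality of Remark~\ref{rem:C}(c). Suppose $b\geq1$. The pair $(S,S)$ is compatible, so \eqref{eq:star} holds with $\bS$ in place of $\bT$. By Lemma~\ref{lem:point}, it also holds for $\bT$. This proves (C1).

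In the situation of (C2), we have $\alpha(S)=\alpha_\bT(x)=-\infty$ and $m(S)\geq1$. So $0,1\notin N(S)$. Take $V\subset T$. Then $N(S)=N_\bT(V\sm S)$ and $F_\bT(V\sm S)=\Sing(V\sm S)$. Hence this link is simply connected, and so are the other links of $S$, by the retraction argument of Lemma~\ref{lem:charts}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\cS$ refine $\cT$, and let $(S,T)$ be a compatible pair. Then $F_\bT$ is $m(S)$-conical along $S$.
\end{lemma}

\begin{proof}
Let $V$ be an $\cS$-chart at $x\in S\subset T$. We work with the functor $F=F_\bT$. If $b=0$, then $V$ is a $\cT$-chart by Proposition~\ref{prop:join}, and \eqref{eq:ab} gives the claim.

Suppose $b\geq1$. By \eqref{eq:shrink}, we may shrink $V$. So we can find a $\cT$-chart $W$ at $x$ with
\[
V_\delta\subset W_\varepsilon\subset V\subset W.
\]
The inclusions $V_\delta\subset V$ and $W_\varepsilon\subset W$ induce equivalences. By the two-out-of-six property, so do the three displayed inclusions. The same is true after removing $x$. Now \eqref{eq:star} and Lemma~\ref{lem:susp} give
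\[
\sup N(V)=\alpha_\bT(x)\leq m(S),\qquad c'(V,V\sm S)=\gamma_\bT(x)-\dim S\geq m(S)+1.
\]

It remains to replace $c'$ by $c$. There is nothing to do for the complexes, or when $m(S)\leq0$. For $\pi$ and $m(S)\geq1$, we use \eqref{eq:cc}. If $T$ is regular, the fiber of $F(V\sm S)\to F(V)$ is the link of $S$, which is simply connected by (C2). If $T$ is singular, \eqref{eq:shrink} shows that each fiber is a homotopy retract of a fiber of $F(W_\varepsilon\sm S)\to F(W_\varepsilon)$. The set $S\cap W_\varepsilon$ is a proper closed subset of $T\cap W_\varepsilon$. By Lemma~\ref{lem:free}, the fundamental group of each fiber embeds in a free group, so it is free.
\end{proof}

\begin{proposition}\label{prop:ref}
Let $\cS$ refine $\cT$. Suppose that $(S,T)$ is compatible whenever $S$ is singular and $S\subset T$. Then there is a perverse structure $\bS_1$, with stratification $\cS$, such that the identity induces equivalences
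\[
F_\bS\longleftarrow F_{\bS_1}\longrightarrow F_\bT
\]
on every open subset. Under the hypothesis of {\rm(P4)}, we can take $\bS_1=\bS$.
\end{proposition}

\begin{proof}
For $S\subset T$, put $m_1(S)=\max(m(S),m(T))$ if $T$ is singular, and $m_1(S)=m(S)$ otherwise. Both maps exist, by (P4) and Remark~\ref{rem:C}(a). The pairs $(S,T)$ remain compatible for the new levels, by Remark~\ref{rem:C}(b). So, by Lemma~\ref{lem:local}, the functor $F_\bT$ is both $m_1(S)$-conical and $m(S)$-conical along $S$.

The first property and Lemma~\ref{lem:comp} show that the right-hand map is an equivalence. Hence $F_{\bS_1}$ is also $m(S)$-conical along each $S$, and Lemma~\ref{lem:comp} applies to the left-hand map.
\end{proof}

\subsection{Passing to the common coarsening}

\begin{lemma}\label{lem:transfer}
Let $\cS$ and $\cT$ refine $\cR$. Let $(S,T)$ be a compatible pair, with $S\sqsubset T$ at $x$. Suppose that $S$ and $T$ lie in $Z\in\cR$, that $\dim S<\dim Z$, and that $\bT\sim\bR$ near $x$. Then $(S,Z)$ is compatible.
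\end{lemma}

\begin{proof}
By Lemma~\ref{lem:point}, the inequalities \eqref{eq:star} pass from $\bT$ to $\bR$. This is (C1) for $(S,Z)$.

For (C2), consider the theory $\pi$, with $Z$ regular and $m(S)\geq1$. We may assume that $T$ is singular, since otherwise (C2) is given. Take a small $\cS$-chart $V$ at $x$, with link $L$ and with $S\cap V\subset T$. Take also a $\cT$-chart $W\subset V$ at $x$. Since $V$ is a manifold, its local homology at $x$ shows that $L$ has the homology of a sphere of dimension $\codim S-1$. By (C1), we have $\codim S\geq m(S)+2\geq3$. So $L$ is path connected and $\pi_1(L)$ is perfect. Moreover, $L\simeq V\sm S$ is a homotopy retract of $W\sm S$. It is thus enough to show that the fundamental groups of $W\sm S$ are free.

If $\dim S<\dim T$, this is Lemma~\ref{lem:free}. Otherwise, we can assume that $W\cap S=W\cap T$. We have $\alpha(T)=\alpha_\bR(x)=-\infty$, so Remark~\ref{rem:C}(c) gives $1\notin N(T)$. Since $N(T)=N_\bR(W\sm T)$ and $F_\bR(W\sm T)=\Sing(W\sm S)$, these fundamental groups are trivial.
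\end{proof}

\begin{proposition}\label{prop:family}
Let $\bS_\lambda=(\cS_\lambda,\ov p_\lambda)$ be a non-empty family of pairwise compatible perverse structures, and let $\cR=\bigvee_\lambda\cS_\lambda$. For each $Z\in\cR$, choose a source stratum $S_Z$ in one of the $\cS_\lambda$, and put $\ov r(Z)=\ov p_\lambda(S_Z)$. Then $(S,Z)$ is compatible for every singular stratum $S\subset Z$ of every $\cS_\lambda$.
\end{proposition}

\begin{proof}
Call a stratum $S\subset Z$ of some $\cS_\lambda$ \emph{good} if it is regular or if $(S,Z)$ is compatible. Proposition~\ref{prop:ref}, applied to an open subset of $X$, gives:
\begin{equation}\label{eq:good}
\bS_\lambda\sim\bR\ \text{on any open subset which meets only good strata of }\cS_\lambda.
\end{equation}
We argue by descending induction on $d=\dim Z$. So we assume that all the strata contained in $\cR$-strata of dimension $>d$ are good.

\smallskip

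$\bullet$ \emph{Step 1. The source strata of $Z$ are good.} This is clear if $Z$ is regular, so let $Z$ be singular. Let $S$ be a source stratum and $V$ a chart at one of its points. By Proposition~\ref{prop:join}, $V$ is an $\cR$-chart and $V\sm S=V\sm Z$. This open set meets only good strata, so \eqref{eq:good} gives $N(S)=N(Z)$. Put
\[
E(S)=\{k\in N(Z)\mid k\leq m(S)\}.
\]
By Remark~\ref{rem:C}(c), the stratum $S$ is good exactly when $E(S)=E(S_Z)$. If $S\sqsubset T$ with $T\in\cS_\mu$, then $T\subset Z$ and $\dim T\geq d$. So $T$ is a source stratum, and the compatibility of $(S,T)$ gives $E(S)=E(T)$. Therefore Lemma~\ref{lem:prop} applies to the sets of source strata which are not good. These sets are empty.

\smallskip

$\bullet$ \emph{Step 2. The other strata of $Z$ are good.} Suppose not. Let $e<d$ be the largest dimension of a stratum in $Z$ which is not good, over all the indices $\lambda$. Let $\cB_\lambda$ be the set of such strata of dimension $e$ in $\cS_\lambda$.

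Consider $S\in\cB_\lambda$ and $T\in\cS_\mu$, with $S\sqsubset T$ at $x$. Then $T\subset Z$ and $\dim T\geq e$. Assume that $T\notin\cB_\mu$, so that $T$ is good. Any other stratum meeting an $\cS_\mu$-chart at $x$ has dimension $>e$ and has $x$ in its closure. It lies in $Z$ or in an $\cR$-stratum of dimension $>d$, and in both cases it is good. By \eqref{eq:good}, we have $\bS_\mu\sim\bR$ near $x$. Lemma~\ref{lem:transfer} then says that $S$ is good, which is false. Hence $T\in\cB_\mu$.

No $\cB_\lambda$ contains a source stratum. By Lemma~\ref{lem:prop}, all the $\cB_\lambda$ are empty. This contradicts the choice of $e$.
\end{proof}

\subsection{Main results}
Recall that $X$ is second countable for the blown-up and Borel--Moore theories, and that $G=R$ is a Dedekind ring for the theories derived from $H$ and $\gH$.

\begin{theorem}[\bf Invariance criterion]\label{thm:A}
Let $\bS=(\cS,\ov p)$ and $\bT=(\cT,\ov q)$ be any two perverse CS-set structures on a space $X$ of dimension $n\geq2$. For each of the theories $H$, $\gH$, $\IH$ and $\pi$, the following statements are equivalent.
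\begin{enumerate}[\rm (i)]
\item On each non-empty open subset of $X$, the groups of $\bS$ and $\bT$ (reduced, for $H$) are trivial in the same degrees.
\item The structures $\bS$ and $\bT$ are compatible, in the sense of Definition~\ref{def:C}.
\item There is a perversity $\ov r$ on the CS-set $\cR=\cS\vee\cT$ such that $(S,Z)$ is compatible for each singular stratum $S$ of $\cS$ or $\cT$, where $S\subset Z\in\cR$.
\item There are perverse structures $\bS_1$, $\bR$, $\bT_1$, with stratifications $\cS$, $\cS\vee\cT$, $\cT$, such that the identity induces equivalences
\[
F_\bS(U)\longleftarrow F_{\bS_1}(U)\longrightarrow F_\bR(U)\longleftarrow F_{\bT_1}(U)\longrightarrow F_\bT(U),
\]
natural in the open subset $U\subset X$.
\end{enumerate}
They imply that the corresponding derived theories of $\bS$ and $\bT$ are isomorphic.

If $\cS$ refines $\cT$, they are also equivalent to the compatibility of the pairs $(S,T)$ with $S\in\cS$ singular and $S\subset T\in\cT$. In that case, the map $F_\bS\to F_\bT$ of {\rm(P4)} is an equivalence whenever it is defined.
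\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii), (ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(iv) are Lemma~\ref{lem:nec}, Proposition~\ref{prop:family} and Proposition~\ref{prop:ref}. The implication (iv)$\Rightarrow$(i) is immediate; for $H$, the maps preserve the augmentations. The remaining assertions come from Lemma~\ref{lem:derived} and Proposition~\ref{prop:ref}.
\end{proof}

\begin{theorem}[\bf Coarsest stratification]\label{thm:B}
Fix one of the four theories and a perverse structure $\bS$ on $X$. There is a perverse structure $\bR=(\cR,\ov r)$, with $\bR\sim\bS$, which has the following property. A perverse structure $\bT$ satisfies $\bT\sim\bS$ if, and only if, $\cT$ refines $\cR$ and $(T,Z)$ is compatible for every singular $T\subset Z$. The stratification $\cR$ is unique.
\end{theorem}

\begin{proof}
The perverse structures $\bT$ with $\bT\sim\bS$ are pairwise compatible, by Lemma~\ref{lem:nec}. Apply Proposition~\ref{prop:family} to this whole family. We obtain $\bR$ and the ``only if'' part. Proposition~\ref{prop:ref} gives $\bR\sim\bS$ and the ``if'' part. Two solutions refine each other, so they have the same stratification.
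\end{proof}

\begin{theorem}[\bf Invariance without refinement]\label{thm:C}
Let $(\cS,\ov p)$ and $(\cT,\ov q)$ be two perverse structures on $X$. Suppose that, for all $S\in\cS$ and $T\in\cT$,
\begin{align*}
S\sqsubset T&\ \Longrightarrow\ \ov q(T)\leq\ov p(S)\ \text{ and }\ D\ov q(T)\leq D\ov p(S),\\
T\sqsubset S&\ \Longrightarrow\ \ov p(S)\leq\ov q(T)\ \text{ and }\ D\ov p(S)\leq D\ov q(T).
\end{align*}
Then there is a perversity $\ov r$ on $\cS\vee\cT$ such that the identity maps
\[
(X,\cS,\ov p)\longrightarrow(X,\cS\vee\cT,\ov r)\longleftarrow(X,\cT,\ov q)
\]
induce isomorphisms for $H$, $\gH$, $\IH$ and the seven derived theories.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:C}(b), the structures are compatible for $H$, $\gH$ and $\IH$. Take $\ov r$ as in Proposition~\ref{prop:family}. Its definition does not involve the theory.

Fix $Z\in\cS\vee\cT$. Consider the strata $S\subset Z$ of $\cS$ for which one of the inequalities $\ov r(Z)\leq\ov p(S)$, $D\ov r(Z)\leq D\ov p(S)$ fails, and the analogous strata of $\cT$. These two sets satisfy condition (a) of Lemma~\ref{lem:prop}, by the hypothesis and transitivity. They satisfy condition (b), because equality holds for $S_Z$. So they are empty, and (P4) applies to both maps. We conclude with Propositions~\ref{prop:family} and~\ref{prop:ref} and Lemma~\ref{lem:derived}.
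\end{proof}

\begin{remark}\label{rem:K}
Let $\cS$ refine $\cT$, and let $\ov p$ be a $K$-perversity with push-forward $\ov q$. Each $S\subset T$ lies in the closure of a source stratum $Q$ of $T$, and $\ov q(T)=\ov p(Q)$ \cite{Sar}. Condition (K1) of \cite{Sar}, namely
\[
\ov p(Q)\leq\ov p(S)\leq\ov p(Q)+\ov t(S)-\ov t(Q),
\]
is then \eqref{eq:V}. So Theorem~\ref{thm:C} contains the coarsening theorem of \cite{Sar}, from which its refinement theorem follows. The restriction $n\geq2$ loses nothing here: in dimension one, a proper refinement has no $K$-perversity.

For $\pi$, only (C2) remains to be checked. It is void if the regular part does not change. Otherwise, \cite{ST2} assumes that $\pi_1\G_{\ov p}(\rc L)=1$ for the links $L$ of the singular strata $S$ lying in regular strata of $\cT$. This implies (C2), by descending induction on $\dim S$. Indeed, Proposition~\ref{prop:ref}, applied to a chart minus $S$, gives $\G_{\ov p}(L)\simeq\Sing L$, and (P3) gives $\pi_1\G_{\ov p}(L)=\pi_1\G_{\ov p}(\rc L)$ when $m(S)\geq1$.
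\end{remark}

\subsection{Topological invariance}
The double suspension of the Poincar\'e sphere shows that intersection homotopy is not a topological invariant \cite{CST4}. We can now give the exact obstruction. A \emph{King perversity} is a function of the codimension with $\ov p(k)\leq\ov p(k+1)\leq\ov p(k)+1$ for $k\geq1$.

\begin{corollary}
Let $\ov p\geq0$ be a King perversity, and let $\cS$ and $\cT$ be any two stratifications of $X$. The following statements are equivalent.
\begin{enumerate}[\rm (a)]
\item The spaces $\G_{\ov p}(U;\cS)$ and $\G_{\ov p}(U;\cT)$ are weakly equivalent for every open subset $U$.
\item Every singular stratum $S$ of either stratification, which meets the regular part of the other one and satisfies $\ov p(S)<\ov t(S)$, has simply connected links.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (C1) holds for all the pairs, by Remark~\ref{rem:C}(a),(b). Statement (b) is condition (C2). Apply Theorem~\ref{thm:A}.
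\end{proof}

\subsection{Examples}

\begin{example}[The criterion is weaker than \eqref{eq:V}]
Let $X=\R\times\rc(S^3\times S^3)$. Let $\cT$ have the line $T=\R\times\{\tv\}$ as its only singular stratum, with level $3$. Let $\cS$ cut this line at the origin. For $H$, $\gH$ and $\IH$, we have $\alpha(T)=3$ and $\beta(T)=6$. So invariance holds exactly when each half-line has a level in $\{3,4,5\}$ and the origin has a level in $\{3,4,5,6\}$. Only two of these $36$ perversities satisfy \eqref{eq:V}.
\end{example}

\begin{example}[The number $\beta'$ is needed]
Replace $S^3\times S^3$ by the Poincar\'e sphere, and give the level $0$ to the line and to the half-lines. For $\pi$, we have $\alpha(T)=-\infty$, $\beta(T)=1$ and $\beta'(T)=3$. The origin may have any level $\leq3$, whereas $\beta$ would only allow the levels $\leq1$.
\end{example}

\begin{example}[Open subsets are needed]
Let $L=S^1\times S^1$, and let $X$ be the mapping torus of the cone on $\phi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)\colon L\to L$. The singular stratum is a circle. The perversities $0$ and $1$ on this circle are not compatible for $H$, since the groups of the fiber $\rc L$ differ by $H_1(L;G)$. However, $\phi-\mathrm{id}$ is invertible on this group. So the Mayer--Vietoris sequence shows that $H_*^{\ov0}(X)\to H_*^{\ov1}(X)$ is an isomorphism. This fails for $S^1\times\rc L$, which has the same singular stratum, link and perversities. Hence these data cannot decide whether the map is an isomorphism on $X$ alone.
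\end{example}

\end{document}
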